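\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Cone}{\mathcal{C}}

\begin{document}

\title{At most six cylinders of radius $10/11$ can touch a unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
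Kuperberg conjectured that seven non-overlapping infinite cylinders of radius $1$ cannot touch a
unit ball. Mati\'c and Radoi\v ci\'c proved this, and Glazyrin lowered the radius to $0.9978$.
Both proofs use a computer. We prove that seven cylinders are impossible already at radius
$10/11=0.9090\ldots$; the best known arrangement of seven has radius $0.8469\ldots$. The proof
needs no computer. It reduces to one inequality for a form of degree five in four variables, and
the whole verification is printed in the paper. As a consequence, at most seven non-overlapping
unit cylinders can intersect a unit ball, and the arrangement of seven is unique.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Formulation}

A \emph{cylinder} of radius $r$ is the set of points of $\R^3$ within distance $r$ of a line,
its \emph{axis}. Bodies with disjoint interiors are called \emph{non-overlapping}, and two
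non-overlapping bodies \emph{touch} if they have a common point. Mati\'c and Radoi\v ci\'c
\cite{MR} answered a question of W.~Kuperberg \cite{K} by showing that no more than six
non-overlapping unit cylinders can touch a unit ball. We show that the number remains six for
considerably thinner cylinders.

\begin{theorem}\label{thm:main}
A family of pairwise non-overlapping cylinders, each of radius at least $\frac{10}{11}$ and each
touching a given unit ball, has at most six members.
\end{theorem}

Six unit cylinders with parallel axes through the vertices of a regular hexagon show that the
number six cannot be lowered. The theorem also lets us relax the tangency in Kuperberg's question,
and it carries over to higher dimensions.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}[leftmargin=2.2em,label=(\alph*)]
\item If seven unit cylinders and a unit ball are pairwise non-overlapping, then one of the
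cylinders is at distance greater than $\frac2{21}$ from the ball.
\item At most seven pairwise non-overlapping unit cylinders can intersect a closed unit ball. If
there are seven, then their axes are parallel, one passes through the center of the ball, and the
other six pass through the vertices of a regular hexagon of side $2$ around it.
\item Theorem~\ref{thm:main} holds in $\R^n$ for every $n\ge3$, for cylinders whose axes are
affine subspaces of dimension $n-2$.
\end{enumerate}
\end{corollary}

\subsection{On the use of computers}

No program is part of the proof. The certificate consists of eleven numbers. Checking it means
expanding a few explicit polynomials of degree five and comparing their coefficients, and the
result of each expansion is displayed.

\subsection{History of the problem and overview of the literature}

Let $R_N$ be the largest radius of $N$ congruent non-overlapping cylinders touching a unit ball;
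the maximum exists by compactness \cite{G1,MRS}. Kuperberg's conjecture of 1990 says that $R_7<1$.
The area arguments of Heppes and Szab\'o \cite{HS} and of Bra\ss{} and Wenk \cite{BW} give
$R_7\le1.075$ and $R_7<1.07$, and Yardimci and Bezdek \cite{Y} reached $R_7<1.05$; see \cite{G1}
for these values. Mati\'c and Radoi\v ci\'c \cite{MR} proved $R_7<1$ with a function of positive
type on $\SO(3)$, whose sign a program checks on about three million boxes. Glazyrin \cite{G1} then
obtained $R_7<0.9978$ from a planarity argument for slightly overlapping spherical quadrilaterals,
whose properties are also certified by a program. This is the best earlier bound that we know of.

In the other direction, Firsching \cite{F} found numerically seven cylinders of radius $0.846934$.
Theorem~\ref{thm:main} gives
\[
R_7<\tfrac{10}{11}=0.9090\ldots,
\]
which removes more than half of the interval between the values of Firsching and Glazyrin. We do
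not determine $R_7$, and we do not claim that $\frac{10}{11}$ is optimal.

The value of $R_N$ is unknown for every $N\ge5$. Mati\'c, Radoi\v ci\'c and Spomer \cite{MRS}
proved that $R_4=1+\sqrt2$. Ogievetsky and Shlosman \cite{OS} showed that
$R_6\ge\frac18(3+\sqrt{33})$ and conjectured equality.

Like \cite{MR} and \cite{MRS}, we use the two-point bound on the rotation group, written in
quaternions. It descends from the method of Delsarte, Goethals and Seidel \cite{DGS}, and
\cite{MRS} credits its version on $\SO(3)$ to de Oliveira Filho, Spomer and Vallentin. What is new
here is the certificate, which has degree five where that of \cite{MR} has degree four, and the way
its sign is established.

\subsection{A quadratic cone}

In \cite{MR} the non-overlapping pairs are described by two inequalities of degrees $8$ and $4$ in
a quaternion. We use four linear combinations $G,K,A,B$ of the squares of its coordinates. In these
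variables all non-overlapping pairs, including the parallel ones, lie in the cone
\begin{equation}\label{eq:cone}
\Cone=\bigl\{(G,K,A,B)\in[0,\infty)^4:\ AB\ge GK\bigr\}.
\end{equation}
The surface $AB=GK$ is parametrized by monomials, and a first-order differential inequality
carries positivity from this surface to the rest of $\Cone$. These two facts take the place of a
subdivision of the configuration space.

\section{The configuration space}\label{sec:config}

Place the center of the ball at the origin. A cylinder touching the ball contains a cylinder of any
smaller radius that touches the ball at the same point. So we may assume that all radii equal
$\frac{10}{11}$. The axes are then at distance $\frac{21}{11}$ from the origin and at distance at
least $\frac{20}{11}$ from each other. Put
\[
s=\tfrac{10}{21}.
\]
After rescaling, Theorem~\ref{thm:main} takes the following form.

\begin{theorem}\label{thm:lines}
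There are no seven lines tangent to the unit sphere $\Sph^2$ with pairwise distances at least
$2s=\frac{20}{21}$.
\end{theorem}

For a unit quaternion $q=q_0+q_1\mathbf i+q_2\mathbf j+q_3\mathbf k$, let $R(q)$ be the rotation
$x\mapsto qx\bar q$ of $\R^3$, where $e_1,e_2,e_3$ are identified with
$\mathbf i,\mathbf j,\mathbf k$. The map $R$ is a homomorphism onto $\SO(3)$. Every line tangent to
$\Sph^2$ has the form $R(q)L_0$, where $L_0=e_3+\R e_1$. We borrow the following term from
\cite{MR}.

\begin{definition}
The \emph{safe zone} $\Dom$ is the set of unit quaternions $q$ with $\dist(L_0,R(q)L_0)\ge2s$.
\end{definition}

The lines $R(p_1)L_0,\dots,R(p_N)L_0$ have pairwise distances at least $2s$ exactly when
$\bar p_ip_j\in\Dom$ for all $i\ne j$. Let $N_{\max}$ be the largest $N$ for which such unit
quaternions $p_1,\dots,p_N$ exist. We have to show that $N_{\max}\le6$.

\section{A Delsarte--Bochner bound}\label{sec:bound}

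For a quaternion $q$ put $z=q_0+iq_3$ and $w=q_1+iq_2$, and define
\[
U=|z|^2,\qquad V=|w|^2,\qquad P_j=\re z^{2j},\qquad Q_j=\re w^{2j}.
\]
We write $P=P_1=q_0^2-q_3^2$ and $Q=Q_1=q_1^2-q_2^2$. By the multiple-angle formulas,
\begin{equation}\label{eq:cheb}
P_2=2P^2-U^2,\qquad P_3=4P^3-3PU^2,\qquad P_4=8P^4-8P^2U^2+U^4,
\end{equation}
and $Q_2,Q_3,Q_4$ are given by the same expressions in $Q$ and $V$. For integers
$|n|\le m\le\ell$ let
\[
J^\ell_{m,n}=\binom{2\ell}{\ell+n}\sum_{c+d=\ell-m}(-1)^c\binom{\ell+n}{c}\binom{\ell-n}{d}U^dV^c .
\]
Given $\ell\ge1$ and real numbers $y_0,y_2,y_4$, define
\begin{equation}\label{eq:F}
\begin{aligned}
F_\ell={}&y_0^2J^\ell_{0,0}+4y_0y_2J^\ell_{2,0}P_1Q_1
+2y_2^2\bigl(J^\ell_{2,2}P_2+J^\ell_{2,-2}Q_2\bigr)+4y_0y_4J^\ell_{4,0}P_2Q_2\\
&+4y_2y_4\bigl(J^\ell_{4,2}P_3Q_1+J^\ell_{4,-2}P_1Q_3\bigr)
+2y_4^2\bigl(J^\ell_{4,4}P_4+J^\ell_{4,-4}Q_4\bigr).
\end{aligned}
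\end{equation}
Here $y_m=0$ for $m>\ell$, and the corresponding terms are omitted. Thus $F_\ell$ is a form of
degree $\ell$ in $U,V,P,Q$. The next lemma is a version of Wigner's formula for the matrix
coefficients of $\SU(2)$ \cite{W}. We prove it in order to fix the normalization.

\begin{lemma}\label{lem:pd}
For all unit quaternions $p_1,\dots,p_N$ we have $\sum_{i,j}F_\ell(\bar p_ip_j)\ge0$.
\end{lemma}
\begin{proof}
The map
\[
q\longmapsto M(q)=\begin{pmatrix}z&w\\-\bar w&\bar z\end{pmatrix}
\]
is a homomorphism from the unit quaternions to $\SU(2)$. Hence $T(q)=M(q)^{\otimes2\ell}$ is a
unitary representation on $(\C^2)^{\otimes2\ell}$. Set $y_{-m}=y_m$, and $y_m=0$ for
$|m|\notin\{0,2,4\}$. The coordinates of $(\C^2)^{\otimes2\ell}$ are indexed by the words
$I\in\{1,2\}^{2\ell}$. Let $\xi$ be the vector with $\xi_I=y_m$ whenever $I$ has $\ell+m$ letters
equal to $1$. Since
\[
\sum_{i,j}\bigl\langle\xi,T(\bar p_ip_j)\xi\bigr\rangle=\Bigl\|\sum_jT(p_j)\xi\Bigr\|^2\ge0,
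\]
it is enough to show that $\langle\xi,T(q)\xi\rangle=F_\ell(q)$.

Group the pairs of words by the numbers $a,b,c,d$ of positions at which their letters are $(1,1)$,
$(1,2)$, $(2,1)$, $(2,2)$. This gives
\[
\langle\xi,T(q)\xi\rangle=\sum_{a+b+c+d=2\ell}\frac{(2\ell)!}{a!\,b!\,c!\,d!}\;
y_m\,y_n\;z^aw^b(-\bar w)^c\bar z^{\,d},\qquad m=a+b-\ell,\quad n=a+c-\ell .
\]
We have $a-d=m+n$ and $b-c=m-n$, and both are even in every non-zero term. If $|n|\le m$, the
terms with the given pair $(m,n)$ add up to $y_my_nJ^\ell_{m,n}z^{m+n}w^{m-n}$. Exchanging $a$ and
$d$ replaces $(m,n)$ by $(-n,-m)$ and $z$ by $\bar z$. Exchanging $b$ and $c$ replaces $(m,n)$ by
$(n,m)$ and $w$ by $\bar w$. Each orbit of these two involutions contains exactly one pair with
$|n|\le m$. It contributes
\[
y_my_nJ^\ell_{m,n}\,\re(z^{m+n})\,\re(w^{m-n})
\]
times its size. The size is $1$ for $m=0$, it is $2$ for $|n|=m>0$, and it is $4$ otherwise. The
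total is \eqref{eq:F}.
\end{proof}

\begin{theorem}\label{thm:bound}
Choose $y_0,y_2,y_4$ separately for each $\ell=1,\dots,5$, and put
\begin{equation}\label{eq:H}
H=(U+V)^5+\sum_{\ell=1}^5(U+V)^{5-\ell}F_\ell .
\end{equation}
If $H(q)\le0$ for all $q\in\Dom$, then $N_{\max}\le H(1)$.
\end{theorem}
\begin{proof}
On unit quaternions $U+V=1$, so $H=1+\sum_\ell F_\ell$ there. Suppose that $\bar p_ip_j\in\Dom$
for all distinct $i,j\le N$. Lemma~\ref{lem:pd} and the hypothesis give
\[
N^2\le\sum_{i,j}H(\bar p_ip_j)\le N\,H(1).\qedhere
\]
\end{proof}

\section{Strategy for the proof}\label{sec:strategy}

We apply Theorem~\ref{thm:bound} to a function with $H(1)=6.997466$. In Section~\ref{sec:poly} we
rewrite $-H$ as a form $\Psi$ in $G,K,A,B$, and state four conditions \ref{H1}--\ref{H4} that imply
$N_{\max}\le6$. Section~\ref{sec:cert} lists the numbers $y_m$, computes $\Psi$, and rounds its
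coefficients down to obtain a simpler form $\Psi_0$. This settles \ref{H1} and \ref{H2}. The two
remaining conditions are inequalities for $\Psi_0$, and they are proved in
Section~\ref{sec:ineq}.

\section{Reduction to a polynomial problem}\label{sec:poly}

\subsection{The safe zone lies in the cone}

Put
\[
\rho=\frac{s^2}{1-s^2}=\frac{100}{341},\qquad\beta=\frac{s}{1-s^2}=\frac{210}{341},
\]
and define $G,K,A,B$ by
\begin{equation}\label{eq:GKAB}
q_0^2=G,\qquad q_3^2=K,\qquad q_1^2=\rho G+\beta A,\qquad q_2^2=\rho K+\beta B .
\end{equation}

\begin{lemma}\label{lem:cone}
If $q\in\Dom$, then $(G,K,A,B)\in\Cone$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:three}
q_1^2\ge s^2(q_0^2+q_1^2),\qquad q_2^2\ge s^2(q_2^2+q_3^2),\qquad
q_1^2q_2^2\ge s^2(q_0^2+q_1^2)(q_2^2+q_3^2).
\end{equation}
The entries of $R=R(q)$ satisfy
\[
R_{11}=q_0^2+q_1^2-q_2^2-q_3^2,\qquad R_{33}=q_0^2-q_1^2-q_2^2+q_3^2,\qquad
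R_{12}+R_{21}=4q_1q_2 .
\]
In particular $|e_1\times Re_1|^2=1-R_{11}^2=4(q_0^2+q_1^2)(q_2^2+q_3^2)$.

Suppose that $L_0$ and $RL_0$ are not parallel. We have
$Re_3\cdot(e_1\times Re_1)=e_1\cdot(Re_1\times Re_3)=-R_{12}$ and
$e_3\cdot(e_1\times Re_1)=R_{21}$. Therefore
\begin{equation}\label{eq:dist}
\dist(L_0,RL_0)=\frac{|(Re_3-e_3)\cdot(e_1\times Re_1)|}{|e_1\times Re_1|}
=2\cdot\frac{|q_1|}{\sqrt{q_0^2+q_1^2}}\cdot\frac{|q_2|}{\sqrt{q_2^2+q_3^2}} .
\end{equation}
The last two fractions are at most $1$ and their product is at least $s$. This gives
\eqref{eq:three}.

If the lines are parallel, then $q_2=q_3=0$ or $q_0=q_1=0$. The squared distance is
$|Re_3-e_3|^2=2-2R_{33}=4(q_1^2+q_2^2)$. So one of the first two inequalities in \eqref{eq:three}
is the hypothesis $q\in\Dom$, and the other two inequalities read $0\ge0$.

Finally, substitute \eqref{eq:GKAB}. The differences between the two sides of the inequalities
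\eqref{eq:three} become $sA$, $sB$ and $\rho(AB-GK)$.
\end{proof}

In angular coordinates, the factorization \eqref{eq:dist} appears in the proof of
\cite[Lemma~4.1]{G2}.

\subsection{Re-formulation in terms of polynomials}

With $V'=\beta(A+B)$ and $Q'=\beta(A-B)$, the substitution \eqref{eq:GKAB} reads
\begin{equation}\label{eq:subst}
U=G+K,\qquad P=G-K,\qquad V=\rho U+V',\qquad Q=\rho P+Q'.
\end{equation}
Let $\Psi(G,K,A,B)$ be the form of degree five that results from $-H$.

\begin{theorem}\label{thm:poly}
Let $\Psi_0$ be a form of degree five in $G,K,A,B$, and put
\begin{equation}\label{eq:Phi}
\Phi=\Psi_0+\frac25\,(G+K)\Bigl(\frac{\partial\Psi_0}{\partial A}
+\frac{\partial\Psi_0}{\partial B}\Bigr).
\end{equation}
Suppose that
\begin{enumerate}[leftmargin=3em,label=\textup{(H\arabic*)}]
\item\label{H1} $H(1)<7$;
\item\label{H2} all coefficients of $\Psi-\Psi_0$ are non-negative;
\item\label{H3} $\Psi_0\ge0$ at the points of $\Cone$ where $AB=GK$;
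\item\label{H4} $\Phi\ge0$ on $\Cone$.
\end{enumerate}
Then $N_{\max}\le6$.
\end{theorem}
\begin{proof}
We claim that $\Psi_0\ge0$ at every point $(G,K,A,B)\in\Cone$. If $G=K=0$, then $\Psi_0=\Phi$ at
this point and \ref{H4} applies. Otherwise let $\mu=\frac25(G+K)>0$. By continuity there is
$\tau\in[0,\min(A,B)]$ with $(A-\tau)(B-\tau)=GK$. For $x\ge0$ put
\[
\varphi(x)=\Psi_0(G,\,K,\,A-\tau+x,\,B-\tau+x).
\]
The argument on the right lies in $\Cone$. Hence $\varphi(0)\ge0$ by \ref{H3}, and
$\varphi+\mu\varphi'\ge0$ by \ref{H4}. So $e^{x/\mu}\varphi(x)$ is non-decreasing, and
$\varphi(\tau)\ge0$. This proves the claim.

The variables are non-negative on $\Cone$, so \ref{H2} gives $\Psi\ge\Psi_0\ge0$ there. By
Lemma~\ref{lem:cone}, $H\le0$ on $\Dom$. Theorem~\ref{thm:bound} and \ref{H1} now give
$N_{\max}<7$.
\end{proof}

\section{The certificate}\label{sec:cert}

Decimals are exact unless we say otherwise. The certificate is the following choice of $y_m$.
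\[
\begin{array}{c|rrr|l}
\ell&y_0&y_2&y_4&F_\ell(1)\\\hline
1&\sqrt{1.1}&&&2.2\\
2&0.518&-0.355&&1.861994\\
3&0.162&-0.225&&1.13238\\
4&0.024&-0.095&0.170&0.60352\\
5&-0.004&-0.022&0.063&0.199572
\end{array}
\]

\subsection{The value at the identity (H1)}

The last column is computed from
\[
F_\ell(1)=\binom{2\ell}{\ell}y_0^2+2\binom{2\ell}{\ell+2}y_2^2+2\binom{2\ell}{\ell+4}y_4^2 .
\]
Its sum is $5.997466$. Hence $H(1)=6.997466<7$.

\subsection{The certificate polynomial and condition (H2)}

Write $[c_0,\dots,c_k]$ for the binary form $\sum_jc_jU^{k-j}V^j$. Formulas \eqref{eq:F} and
\eqref{eq:H} give
\begin{equation}\label{eq:Hexplicit}
\begin{aligned}
H={}&[5.379176,\ 5.610296,\ -1.468992,\ -2.677312,\ -0.039784,\ -0.078648]\\
&+[-16.10472,\ -20.03928,\ 6.32712,\ -0.3828]\,P_1Q_1\\
&+[1.48111,\ -9.06511,\ 4.12293,\ 0.72995]\,P_2\\
&+[14.93615,\ 0.42177,\ -0.54139,\ 0.03379]\,Q_2\\
&+[-3.80464,\ 2.84816]\,P_3Q_1+[-0.12768,\ 2.41248]\,P_2Q_2\\
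&+[-6.46576,\ 0.18704]\,P_1Q_3+[0.13718,\ -0.65662]\,P_4+[0.77222,\ -0.02158]\,Q_4 .
\end{aligned}
\end{equation}
Next we use \eqref{eq:cheb} and substitute $V=\rho U+V'$ and $Q=\rho P+Q'$. Write
$[c_0,\dots,c_k]'$ for $\sum_jc_jU^{k-j}V'^{\,j}$. With an error below $10^{-5}$ in each entry, the
result is
\begin{equation}\label{eq:Hshifted}
\begin{aligned}
H\approx{}&[6.34337,\ 1.66206,\ -21.27850,\ -0.03758,\ 1.07732,\ -0.13402]'\\
&+[-2.01995,\ -13.49188,\ 12.23482,\ -3.62121]'\,P^2\\
&+[5.73805,\ -18.53604,\ 20.75954,\ -0.80303]'\,PQ'\\
&+[28.34175,\ -8.17783,\ -7.04920,\ 0.24022]'\,Q'^{\,2}\\
&+[-4.32815,\ -1.06454]'\,P^4+[-16.51525,\ 17.22802]'\,P^3Q'\\
&+[-17.07967,\ 10.21904]'\,P^2Q'^{\,2}+[-18.45639,\ 0.54565]'\,PQ'^{\,3}\\
&+[6.12713,\ -0.17264]'\,Q'^{\,4}.
\end{aligned}
\end{equation}

For a polynomial $f$ let $f^*(G,K,A,B)=f(K,G,B,A)$. This involution fixes $U,V$ and changes the
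signs of $P,Q$. Hence $\Psi^*=\Psi$. The $56$ monomials of degree five form $28$ pairs
$\{f,f^*\}$, and Table~\ref{tab:main} lists one monomial from each pair. Its column $\Psi$ is
obtained by expressing $U,P,V',Q'$ in $G,K,A,B$ and changing the sign.

We \emph{define} $\Psi_0$ as the form with $\Psi_0^*=\Psi_0$ whose coefficients are given in the
column $\Psi_0$. In every row the entry for $\Psi$ exceeds the entry for $\Psi_0$ by at least
$7\cdot10^{-4}$, which is more than the rounding error. This proves \ref{H2}.

\begin{table}[ht]
\[
\begin{array}{l|r|r|r|r}
\text{monomial}&\Psi&\Psi_0&\Phi&S+S^*\\\hline
G^5&0.0047&0&6.348&6.25\\
G^4A&14.5778&14.57&20.450&10.1\\
G^4B&1.3038&1.30&6.388&6.25\\
G^3A^2&-0.3453&-0.35&-6.454&-6.51\\
G^3AB&15.4021&15.40&20.256&19.7064\\
G^3B^2&-1.3374&-1.34&8.080&6.4\\
G^2A^3&-0.1601&-0.17&1.162&1.1025\\
G^2A^2B&-14.7401&-14.75&-17.402&-17.4423\\
G^2AB^2&20.8208&20.82&17.232&17.1612\\
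G^2B^3&0.9157&0.91&1.818&1.7984\\
GA^4&0.0147&0.01&0.016&0\\
GA^3B&3.2933&3.29&3.426&3.4225\\
GA^2B^2&-8.2453&-8.25&-7.794&-7.8162\\
GAB^3&2.5174&2.51&2.646&2.6418\\
GB^4&-0.0593&-0.06&-0.054&-0.056\\
A^5&0.0059&0.005&0.005&0.0049\\
A^4B&-0.0078&-0.01&-0.010&-0.0112\\
A^3B^2&0.1919&0.19&0.190&0.189584\\
G^4K&-42.6813&-42.69&-41.718&-42.2064\\
G^3KA&-34.1253&-34.13&39.206&18.204\\
G^3KB&20.6922&20.69&50.626&-0.3812\\
G^2KA^2&16.7575&16.75&13.490&-3.4225\\
G^2KAB&135.1472&135.14&118.204&118.181\\
G^2KB^2&-36.5050&-36.51&-24.246&-24.7778\\
GKA^3&6.9195&6.91&9.150&9\\
GKA^2B&-13.6154&-13.62&-19.860&-19.958\\
G^3K^2&-58.8173&-58.82&-79.260&-83.08\\
G^2K^2A&-18.8254&-18.83&73.474&14.308
\end{array}
\]
\caption{Coefficients of four forms invariant under $f\mapsto f^*$. The column $\Psi$ has an error
below $10^{-4}$. The other columns are exact.}\label{tab:main}
\end{table}

\begin{remark}
The expansion can be tested at a single point. At $(G,K,A,B)=(2,1,1,3)$, formula
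\eqref{eq:Hexplicit} gives $-H\approx1039.29$, and so does the column $\Psi$.
\end{remark}

\section{A proof of hypotheses (H3) and (H4)}\label{sec:ineq}

\subsection{The surface $AB=GK$}

\begin{proposition}\label{prop:surface}
Condition \ref{H3} holds.
\end{proposition}
\begin{proof}
A non-negative $2\times2$ matrix of rank at most one is the product of a non-negative column and a
non-negative row. So the points in question are $(G,K,A,B)=(xy',x'y,xy,x'y')$ with
$x,x',y,y'\ge0$. By continuity and homogeneity it suffices to treat the points $(X,Y,XY,1)$ with
$X,Y>0$. Up to scaling, the involution $*$ replaces $(X,Y)$ by $(1/X,1/Y)$. We may therefore assume
that $Y\le1$.

By Table~\ref{tab:main}, the polynomial $h(X,Y)=100\,\Psi_0(X,Y,XY,1)$ has the coefficients
\[
\begin{array}{c|rrrrrr}
&1&Y&Y^2&Y^3&Y^4&Y^5\\\hline
X^5&0&1457&-35&-17&1&0.5\\
X^4&130&-2729&-4888&2004&690&-6\\
X^3&-134&4151&6807&-3226&-3400&91\\
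X^2&91&-3400&-3226&6807&4151&-134\\
X&-6&690&2004&-4888&-2729&130\\
1&0.5&1&-17&-35&1457&0
\end{array}
\]
We expand $h$ in the Bernstein basis $b_j(\lambda)=\binom5j\lambda^j(1-\lambda)^{5-j}$ on the two
intervals $0\le Y\le\frac15$ and $\frac15\le Y\le1$:
\[
h\Bigl(X,\frac\lambda5\Bigr)=\sum_{j=0}^5h_j(X)\,b_j(\lambda),\qquad
h\Bigl(X,\frac{1+4\lambda}5\Bigr)=\sum_{j=0}^5h_{5+j}(X)\,b_j(\lambda).
\]
The polynomial $h_5(X)=h(X,\frac15)$ is common to both sums. The expansion uses
$\lambda^i=\sum_j\binom ji\binom5i^{-1}b_j(\lambda)$. Since $b_j\ge0$ on $[0,1]$, it remains to show
that $h_0,\dots,h_{10}$ are non-negative for $X>0$.

Their coefficients are listed in the left part of the next table. The row $j=0$ is exact. The other
rows are rounded down to integers, which can only decrease the polynomials for $X>0$.
\[
\begin{array}{r|rrrrrr||rrrrr}
j&X^5&X^4&X^3&X^2&X&1&\theta&a&b&c&d\\\hline
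0&0&130&-134&91&-6&0.5&&&&&\\
1&58&20&32&-45&21&0&0.8&0&0&30&0\\
2&116&-108&225&-194&57&0&0.6&75&40&150&0\\
3&174&-255&443&-351&96&0&0.6&140&95&265&0\\
4&232&-418&682&-508&135&0&0.6&200&180&370&0\\
5&289&-595&937&-657&168&2&0.6&270&280&465&0\\
6&520&-1302&1957&-1256&299&7&0.6&490&725&830&0\\
7&748&-2235&3238&-1737&330&33&0.6&740&1350&1100&60\\
8&972&-3262&4476&-1584&-100&137&0.5&970&2300&1600&540\\
9&1191&-4197&5098&48&-1562&496&0.42&1190&3200&2180&2400\\
10&1406&-4799&4289&4289&-4799&1406&&&&&
\end{array}
\]
For $1\le j\le9$ take $\theta,a,b,c,d$ from the right part of the table. In each row
$b^2\le4ac$ and $a,c,d\ge0$, so the polynomial
\[
(X-\theta)^2\bigl(X(aX^2-bX+c)+d\bigr)
\]
is non-negative for $X>0$. Its coefficients, from $X^5$ downwards, are
\[
a,\quad -b-2\theta a,\quad c+2\theta b+\theta^2a,\quad d-2\theta c-\theta^2b,\quad
\theta^2c-2\theta d,\quad\theta^2d .
\]
None of them exceeds the corresponding entry in the left part of the row. Hence $h_j\ge0$.

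The polynomials in the rows $j=0$ and $j=10$ are
\[
X^2(130X^2-134X+55)+\bigl(36X^2-6X+\tfrac12\bigr)
\qquad\text{and}\qquad
X^2(X+1)(1406Z^2-6205Z+7682),
\]
where $Z=X+1/X$. The three quadratics in parentheses have negative discriminants, so these two
polynomials are positive as well.
\end{proof}

\subsection{The differential inequality}

\begin{proposition}\label{prop:interior}
Condition \ref{H4} holds.
\end{proposition}
\begin{proof}
The column $\Phi$ of Table~\ref{tab:main} is computed from the column $\Psi_0$ by \eqref{eq:Phi}.
Define
\begin{align*}
S={}&(AB-GK)\,G\,(4.92\,G-1.85A+1.43B)^2+(AB-GK)\,G\,(0.73B-9.8K)^2\\
&+A\,(0.7\,G^2+0.428AB-2.3\,GB-0.65KB)^2+G^3(2.5\,G-3.6K)^2\\
&+G^2A\,(3.1\,G-1.05A+0.6B)^2+G^2B\,(2.5\,G-A+1.28B)^2\\
&+GKB\,(3.7\,G+2.4A-3B)^2+B^3(0.4\,G+0.08A-0.07B)^2 .
\end{align*}
Each of the eight summands is non-negative on $\Cone$. The cone is invariant under the involution,
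so $S+S^*\ge0$ on $\Cone$.

The coefficient of a monomial $f$ in $S+S^*$ is the sum of the coefficients of $f$ and $f^*$ in
$S$. For instance, for $f=GKA^2B$ we have $f^*=GKAB^2$, and the coefficient is
\[
-2(0.73)(9.8)+2(2.3)(0.65)+2.4^2-2(2.4)(3)=-19.958 .
\]
All $28$ values are given in the last column of Table~\ref{tab:main}. In every row the value is
smaller than the entry for $\Phi$. Hence $\Phi-S-S^*$ has non-negative coefficients, and
$\Phi\ge0$ on $\Cone$.
\end{proof}

All hypotheses of Theorem~\ref{thm:poly} are now verified. Thus $N_{\max}\le6$, which proves
Theorems~\ref{thm:lines} and~\ref{thm:main}.

\section{Proof of the corollary}\label{sec:cor}

For parts (a) and (b), center the ball at the origin. An axis that misses the origin can be written
as $\delta u+\R v$, where $\delta>0$ and $u,v$ are orthogonal unit vectors. We call the line
$u+\R v$, which is tangent to $\Sph^2$, its \emph{normalization}. Let $\delta u+\R v$ and
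$\delta'u'+\R v'$ be the axes of two non-overlapping unit cylinders. Let $e$ be the unit vector
along a shortest segment from the second axis to the first, and put $x=u\cdot e$ and
$x'=-u'\cdot e$. Since $e$ is orthogonal to $v$ and $v'$, we have
\begin{equation}\label{eq:push}
\delta x+\delta'x'\ge2,\qquad |x|\le1,\qquad|x'|\le1,
\end{equation}
and the distance between the two normalizations is at least $x+x'$.

\begin{proof}[Proof of (a)]
Suppose that all seven cylinders are within distance $\frac2{21}$ of the ball. Then
$2\le\delta,\delta'\le\frac{44}{21}$ for each pair. If $x,x'\ge0$, then \eqref{eq:push} gives
$x+x'\ge\frac{21}{22}>\frac{20}{21}$. If, say, $x'<0$, then $x>0$ and
\[
2\le\tfrac{44}{21}x+2x'\le2(x+x')+\tfrac2{21},
\]
so again $x+x'\ge\frac{20}{21}$. The seven normalizations contradict Theorem~\ref{thm:lines}.
\end{proof}

\begin{proof}[Proof of (b)]
Every axis is within distance $2$ of the origin. Suppose first that none passes through it. Then
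\eqref{eq:push} with $0<\delta,\delta'\le2$ forces $x,x'\ge0$ and hence $x+x'\ge1$. By
Theorem~\ref{thm:lines} there are at most six cylinders.

Now let one axis $L$ pass through the origin. On any other axis, the point nearest to the origin has
norm at most $2$ and distance at least $2$ from $L$. It therefore lies on the circle of radius $2$
about the origin in the plane orthogonal to $L$. These points are at distance at least $2$ from each
other. So there are at most six of them, and six must form a regular hexagon of side $2$. In that
case each side is a shortest segment between two axes, and is orthogonal to both. Each of the six
axes is thus orthogonal to two non-parallel sides, and so it is parallel to $L$.
\end{proof}

\begin{proof}[Proof of (c)]
Reduce to equal radii and rescale as in Section~\ref{sec:config}. The axes become
$u_i+\Pi_i^\perp$, where $\Pi_i$ is a two-dimensional linear subspace and $u_i\in\Pi_i$ is a unit
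vector. The distance between two axes is the length of the orthogonal projection of $u_i-u_j$ onto
$\Pi_i\cap\Pi_j$. It is at least $2s$, so every two of the planes share a line.

It follows that the planes lie in one three-dimensional subspace or all contain one line. Indeed,
let $\Pi_1\ne\Pi_2$ meet in the line $\Lambda$ and span the subspace $W$. A plane $\Pi_k$ that does
not contain $\Lambda$ meets $\Pi_1$ and $\Pi_2$ in different lines, so it lies in $W$. If such a
$\Pi_k$ exists, then each plane containing $\Lambda$ meets $\Pi_k$ in a line other than $\Lambda$,
so it also lies in $W$.

If the planes lie in a three-dimensional subspace, we intersect the axes with that subspace. If they
all contain a unit vector $e$, we map the distinct planes by linear isometries onto distinct planes
of $\R^3$, always sending $e$ to $e_3$, and we carry each $u_i$ along with its plane. In both cases
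the distance formula shows that we obtain lines in $\R^3$, tangent to $\Sph^2$, with the same
pairwise distances as the axes. Theorem~\ref{thm:lines} applies.
\end{proof}

\section{Where the certificate comes from}\label{sec:origin}

This section is heuristic, and the proofs do not depend on it.

\subsection{The numbers $y_m$}
Each $F_\ell$ is a diagonal matrix coefficient of the representation of $\SO(3)$ of dimension
$2\ell+1$. In the language of \cite{MR}, it corresponds to a matrix $C_\ell$ of rank one. Only even
indices $m$ are used because a cylinder is invariant under the half-turn about the line through the
origin and its point of contact. The starting values came from the spherical harmonic coefficients
of an elongated patch around that point. They were then adjusted by linearized steps, lowering $H$
at test points of $\Dom$ while keeping $H(1)<7$.

\subsection{Why a derivative is added}
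The function $H$ is close to zero on a large part of the surface $AB=GK$, where the two cylinders
touch. This makes a short decomposition of $\Psi_0$ into weighted squares hard to find. On that part
of the surface, however, $\Psi_0$ grows quickly in the direction $(0,0,1,1)$, which points into
$\Cone$. The derivative in \eqref{eq:Phi} turns this growth into room, and eight squares then
suffice. The delicate part of the inequality is left to the surface itself, where there are only two
variables.

\subsection{The constant $10/11$}
Rough calculations suggest that functions of the form \eqref{eq:H} cannot reach radii much below
$0.9$. We expect that determining $R_7$ will require conditions on triples of cylinders.

\begin{thebibliography}{99}
\bibitem{BW} P.~Bra\ss{} and C.~Wenk, \emph{On the number of cylinders touching a ball}, Geom.\
Dedicata \textbf{81} (2000), 281--284.
\bibitem{DGS} P.~Delsarte, J.~M.~Goethals and J.~J.~Seidel, \emph{Spherical codes and designs},
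Geom.\ Dedicata \textbf{6} (1977), 363--388.
\bibitem{F} M.~Firsching, \emph{Optimization methods in discrete geometry}, PhD thesis, FU Berlin
(2016).
\bibitem{G1} A.~Glazyrin, \emph{Upper bounds for packings of cylinders around the unit sphere},
arXiv:2611.00251.
\bibitem{G2} A.~Glazyrin, \emph{Packings of ruled arcs and cylinders around the unit sphere},
arXiv:2612.49716.
\bibitem{HS} A.~Heppes and L.~Szab\'o, \emph{On the number of cylinders touching a ball}, Geom.\
Dedicata \textbf{40} (1991), 111--116.
\bibitem{K} W.~Kuperberg, \emph{How many unit cylinders can touch a unit ball?}, Problem 3.3, DIMACS
Workshop on Polytopes and Convex Sets, Rutgers University (1990).
\bibitem{MR} I.~Mati\'c and R.~Radoi\v ci\'c, \emph{A computer-assisted proof of Kuperberg's
six-cylinder conjecture}, arXiv:2607.24691.
\bibitem{MRS} I.~Mati\'c, R.~Radoi\v ci\'c and A.~Spomer, \emph{Insertion and expansion of cylinders
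around the unit ball}, arXiv:2610.13972.
\bibitem{OS} O.~Ogievetsky and S.~Shlosman, \emph{The six cylinders problem: $\mathbb D_3$-symmetry
approach}, Discrete Comput.\ Geom.\ \textbf{65} (2021), 385--404.
\bibitem{W} E.~P.~Wigner, \emph{Group theory and its application to the quantum mechanics of atomic
spectra}, Academic Press, New York (1959).
\bibitem{Y} O.~Yardimci, \emph{On the number of cylinders touching a sphere}, PhD dissertation,
Auburn University (2019).
\end{thebibliography}
\end{document}
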